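# A sum-of-squares proof of Wagner's theorem on reliability roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wagner proved that the reliability polynomial of a series-parallel graph has no zero outside the closed unit disc. We deduce this from two polynomial identities, which show that a single real number attached to a network is positive. The proof works in one variable, directly from the definitions, and uses no division and no outside result. The same identities determine all zeros on the unit circle.

## 1. The theorem and its earlier proofs

Graphs are finite and may have multiple edges. For a graph $G=(V,E)$ and $q\in\mathbb C$, give each $A\subseteq E$ the weight $(1-q)^{|A|}q^{|E\setminus A|}$. The *reliability polynomial* $R_G(q)$ is the total weight of the sets $A$ for which $(V,A)$ is connected.

A *network* is a graph with two distinct *terminals*, built recursively as follows. A single edge is a network whose terminals are its ends. Two disjoint networks may be combined in either of two ways:

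- *in parallel*, by identifying the two terminals of one with the two terminals of the other;
- *in series*, by identifying one terminal of each, the other two becoming the new terminals.

Call a connected graph *series-parallel* if each of its blocks is a network for some choice of terminals. This is Wagner's class $\mathfrak{SP}'$. Loops do not affect $R_G$, and we ignore them.

**Theorem 1** (Wagner [8, Theorem 0.2]). *If $G$ is series-parallel and $|q|>1$, then $R_G(q)\ne0$.*

Brown and Colbourn [2] conjectured this for all connected graphs. Royle and Sokal [5] disproved the general conjecture.

Wagner's proof uses the Hermite–Biehler theorem and a theory of higher-order interlacing. The simplest earlier proof that I know is Sokal's much shorter induction [6, §4.1, Remark 3], reproduced in [5, Theorem 5.6] and [7, Theorem 7.1]. It strengthens the theorem to a multivariate statement and then reduces the graph two edges at a time, changing the edge weights at each step.

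**What is new.** Section 2 replaces the multivariate statement, the graph reductions and the transformed weights by the polynomial identities (3) and (4). Section 3 compares this proof with Sokal's. Two supplements follow, neither of which is needed for Theorem 1:

- Section 4 determines the zeros on the unit circle. To my knowledge this result is new.
- Section 5 proves Wagner's second theorem, on $f$-vectors of matroids, without the decomposition theorem of Chari that he uses.

The quantity $S$ below is the split reliability of Brown and Mol [3]. The gluing rules (1) and (2) are standard (see [1, Lemma 2.1]), and we include their proof.

## 2. The proof

Call a set $A$ of edges of a network *connecting* if, in $(V,A)$, every vertex is joined to both terminals. Call it *splitting* if every vertex is joined to exactly one terminal. Thus $A$ is of one of these two kinds precisely when every vertex is joined to some terminal. Let $R$ and $S$ be the total weights of the connecting and the splitting sets, so that $R$ is the reliability polynomial.

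Suppose the network is composed of $N_1$ and $N_2$, and write $A=A_1\cup A_2$ accordingly. The weight of $A$ is the product of the weights of $A_1$ and $A_2$. A path can leave $N_i$ only through a terminal of $N_i$. So if $A$ is of one of the two kinds, then so is each $A_i$, and the possibilities are:

| $A_1,\ A_2$ | $A$, in parallel | $A$, in series |
|---|---|---|
| both connecting | connecting | connecting |
| one of each kind | connecting | splitting |
| both splitting | splitting | neither |

Hence

$$\text{parallel:}\qquad S=S_1S_2,\qquad R+S=(R_1+S_1)(R_2+S_2);\tag{1}$$

$$\text{series:}\qquad R=R_1R_2,\qquad S=S_1R_2+R_1S_2.\tag{2}$$

**Proof of Theorem 1.** Put

$$\Delta=|S|^2-|R+S|^2 .$$

A single edge has $R=1-q$ and $S=q$, so $\Delta=|q|^2-1$. For a composite network,

$$\text{parallel:}\qquad \Delta=|S_2|^2\,\Delta_1+|R_1+S_1|^2\,\Delta_2;\tag{3}$$

$$\text{series:}\qquad \Delta=|R_2|^2\,\Delta_1+|R_1|^2\,\Delta_2+|R_1R_2|^2.\tag{4}$$

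Identity (3) is immediate from (1). For (4), note that (2) gives $R\overline S=|R_2|^2R_1\overline{S_1}+|R_1|^2R_2\overline{S_2}$. Take real parts, and use $-2\operatorname{Re}(R\overline S)=\Delta+|R|^2$ for each of the three networks.

By the definition of $\Delta$, the inequality $\Delta>0$ forces both $R\ne0$ and $S\neq0$. So if $\Delta_1,\Delta_2>0$, then the first terms on the right of (3) and (4) are positive, and $\Delta>0$. By induction, when $|q|>1$ every network has $\Delta>0$, and hence $R\ne0$.

Finally, a spanning subgraph of $G$ is connected if and only if its restriction to each block is connected. So $R_G$ is the product of the reliability polynomials of the blocks, and $R_G(q)\neq0$. ∎

**Remark.** Only the base case uses the value of $q$. If each edge $e$ has its own parameter $q_e$, and $A$ has weight $\prod_{e\in A}(1-q_e)\prod_{e\notin A}q_e$, then (1)–(4) are unchanged. The same proof therefore gives Sokal's multivariate theorem: $R_G\neq0$ whenever all $|q_e|>1$.

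## 3. Comparison with Sokal's proof

Written out from the definitions, Sokal's proof of Theorem 1 has four steps.

1. Pass to the multivariate generating polynomial of connected spanning subgraphs, in the variables $v_e=(1-q_e)/q_e$. His induction needs the multivariate statement, because reductions make equal weights unequal.
2. Describe series-parallel graphs as those obtained from trees by doubling and subdividing edges.
3. Show that two parallel edges can be replaced by one of weight $(1+v_1)(1+v_2)-1$. Show that two edges in series can be replaced by one of weight $v_1v_2/(v_1+v_2)$, at the cost of a prefactor $v_1+v_2$.
4. Check that the prefactor does not vanish and that both maps preserve the disc $|1+v|<1$. For the series map, invert the disc to the half-plane $\operatorname{Re}(1/v)<-\tfrac12$.

Our proof omits steps 1 and 2. Step 3 becomes the table, which involves no ambient graph, new weight or prefactor. Step 4 becomes the observation that the right sides of (3) and (4) are positive.

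This is the sense in which the proof is simpler. Sokal's proof is already very short, so the gain over it is modest, and the two arguments are related. The condition $\Delta>0$ says that $R/S$ lies in his disc, and (3) and (4) are exact, denominator-free forms of his two closure properties. The recognition that this disc is the right one is his. The ratios $R/S$ and $S/R$ are also studied in [1].

## 4. The zeros on the unit circle

The last term of (4) can be positive even when $\Delta_1=\Delta_2=0$. This lets us settle the boundary case. Let $m(x,y)\geq 0$ be the number of edges between vertices $x$ and $y$.

**Theorem 2.** *Let $G$ be series-parallel and $|q|=1$. Then $R_G(q)=0$ if and only if $V$ has a partition into nonempty sets $X,Y$ such that $q^{m(x,y)}=1$ for all $x\in X$ and $y\in Y$.*

In particular, every zero of modulus one is a root of unity. If $G$ is simple, every zero other than $q=1$ lies in the open unit disc.

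**Proof.** Use edge parameters as in the Remark. Connectivity depends only on whether at least one edge of each parallel class is present. So $R_G$ depends on the parameters of a class only through their product. In each class of size $m$, we may therefore give one edge the parameter $q^m$ and the others the parameter $1$.

Call $e$ *live* if $q_e\ne1$. No two live edges are parallel, and only sets of live edges have nonzero weight. The theorem asserts that $R_G\ne0$ exactly when the live edges connect $G$. If they do not connect $G$, then clearly $R_G=0$.

For the converse, it suffices to treat each block. We prove the following for every network arising in the construction of a block.

- **(a)** If its live edges form a splitting set, then $S\ne0$.
- **(b)** If they form a connecting set, then $R\ne0$. Moreover $\Delta>0$, unless a live edge joins the terminals.

We call these networks type (a) and type (b). Since every $|q_e|=1$, identities (3) and (4) give $\Delta\ge0$ for all the networks considered. Type (a) always has $R=0$. The conclusion of (b) implies $S\ne0$, since otherwise $\Delta=-|R|^2<0$.

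Both claims hold for a single edge. In a composite network of either type, each part is of one of the two types, so $S_1,S_2\ne0$ by induction.

*Series.* In type (a), we may assume that $N_1$ has type (b) and $N_2$ has type (a). Then $S=R_1S_2\ne0$. In type (b), both parts have type (b). Then $R=R_1R_2\neq0$, and (4) gives $\Delta\ge|R_1R_2|^2>0$.

*Parallel.* We have $S=S_1S_2\ne0$, which proves (a). In type (b), at least one part has type (b). Suppose some such part, say $N_1$, has no live edge joining the terminals. Then (3) gives $\Delta\ge|S_2|^2\Delta_1>0$, and so $R\neq0$.

Otherwise every part of type (b) contains a live edge joining the terminals. There is at most one such edge, so exactly one part, say $N_1$, has type (b). Then $R_2=0$, and (1) gives $R=R_1S_2\ne0$. This is all that (b) requires when a live edge joins the terminals. ∎

## 5. Wagner's matroid inequalities

Wagner derives his second theorem from Chari's decomposition of the Tutte polynomial [4]. That result is not needed, because Wagner's recursion for graphs [8, (1.16)] extends directly to matroids.

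**Theorem 3** (Wagner [8, Theorem 0.3]). *Let $M$ be a matroid of rank $d$ without coloops, having $f_i$ independent sets of size $i$. Then, for $0\le k\le d$,*

$$\sum_{i=k}^d\binom ik(-2)^{d-i}f_i\ \ge\ 0 .$$

**Proof.** The sum is the coefficient of $u^k$ in

$$J_M(u)=\sum_{I\text{ independent}}(-2)^{d-|I|}(u+1)^{|I|}.$$

We use induction on the size of the ground set $E$. If $E$ is empty, then $J_M=1$.

Otherwise let $X$ be a parallel class of the loopless dual matroid $M^*$, and put $c=|X|$. Both $M^*/X$ and $M^*\setminus X$ are loopless, so their duals $M\setminus X$ and $M/X$ have no coloops. Since $X$ has rank one in $M^*$, the rank of $M\setminus X$ is $d-c+1$.

A set is independent in $M$ exactly when its complement spans $M^*$, and any one element of $X$ spans $X$ in $M^*$. So for $Y\subsetneq X$ and $I\subseteq E\setminus X$, the set $Y\cup I$ is independent if and only if $I$ is. The independent sets not containing $X$ therefore contribute

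$$J_{M\setminus X}(u)\sum_{Y\subsetneq X}(-2)^{c-1-|Y|}(u+1)^{|Y|}=\frac{(u+1)^c-(u-1)^c}{2}\,J_{M\setminus X}(u).$$

Those containing $X$ contribute $(u+1)^cJ_{M/X}(u)$ if $X$ is independent, and $0$ otherwise. By induction, both contributions have nonnegative coefficients. ∎
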